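# A Littlewood–Richardson rule for supercharacters of the unitriangular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a cancellation-free formula for the multiplicity of any supercharacter in the restriction of any product of supercharacters of the unitriangular group $U_N(\mathbb F_q)$ to any subgroup $U_K$, $K\subseteq N$. The formula is a sum of terms $(q-1)^a q^b$ over the complete matchings of one explicit bipartite graph. This solves a problem left open by Lewis and Thiem and by Bragg and Thiem. We also extend the Thiem–Venkateswaran restriction theorem to all one-sided ideal subgroups of all algebra groups. Finally, we prove that computing restriction and tensor product coefficients is #P-complete for every fixed $q$.

## 1. Introduction

Fix $\mathbb F=\mathbb F_q$. For a finite set $N\subset\mathbb Z$, let $\mathfrak n_N$ be the algebra of strictly upper triangular $N\times N$ matrices over $\mathbb F$, and let $U_N=1+\mathfrak n_N$. Write $U_n$ when $N=[n]=\{1,\dots,n\}$. If $K\subseteq N$, then $U_K$ is a subgroup of $U_N$.

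An *arc* is a triple $\gamma=(a,b;t)$ with real ends $\ell(\gamma)=a<b=r(\gamma)$ and a label $t\in\mathbb F^\times$. We omit labels that do not matter. The arc *passes over* $j$ if $a<j<b$. It *contains* $\gamma'$ if $a\le \ell(\gamma')$ and $r(\gamma')\le b$.

Let $\mathcal S_N$ be the family of sets of arcs with ends in $N$, with distinct left ends and distinct right ends. These labelled set partitions index the supercharacters $\chi_N^\lambda$ of André [An] and Yan [Ya]. The branching problem asks for the nonnegative integers $c$ and $g$ in

$$\operatorname{Res}^{U_N}_{U_K}\chi_N^\lambda=\sum_{\nu\in\mathcal S_K}c^\lambda_\nu\,\chi_K^\nu,\qquad \chi_N^\lambda\,\chi_N^\mu=\sum_{\nu\in\mathcal S_N}g^\nu_{\lambda\mu}\,\chi_N^\nu .$$

### 1.1. Previous results

- Thiem and Venkateswaran [TV] introduced the groups $U_{(m)}=\{u\in U_n: u_{1j}=0\text{ for }1<j\le m\}$. They determined the restriction from $U_{(m-1)}$ to $U_{(m)}$ and deduced a recursive rule for restriction from $U_n$ to $U_{n-1}$.
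- Thiem [Th] gave iterative algorithms for all $c$ and $g$.
- Lewis and Thiem [LT] proved that a coefficient is nonzero exactly when a certain bipartite graph has a complete matching. They computed the coefficients in a special family and left their general description open.
- Bragg and Thiem [BT] solved the restriction problem for "rainbow" supercharacters and some generalizations.
- Ly [Ly] gave a closed formula for restriction from $U_n$ to $U_{n-1}$.
- Marberg [Ma] proved a Clifford theorem for restriction from an algebra group to the subgroup given by a two-sided ideal.

The papers [BT, Ly] use the coarser supercharacters obtained by summing over labels. To my knowledge, no formula for general $c$ or $g$ has been given; see also [And, §8].

### 1.2. The rule

Let $\Lambda$ be a finite multiset of arcs with integer ends. To *nudge* an integer left end $i$ is to move it to an unused point $i^+$ with $i<i^+<i+\frac13$. To nudge an integer right end $k$ is to move it to an unused point $k^-$ with $k-\frac13<k^-<k$. Apply the following moves, in any order, as long as possible.

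- **(R1)** If two arcs have the same left end and different right ends, nudge the left end of the shorter one.
- **(R2)** If two arcs have the same right end and different left ends, nudge the right end of the shorter one.
- **(R3)** Replace two arcs $(i,k;s),(i,k;t)$ by $(i,k;s+t),(i^+,k^-;1)$ if $s+t\ne0$, and by $(i,k^-;1),(i^+,k;1)$ if $s+t=0$.

Each move lowers the number of integer ends, so the process stops. Then add a *stub* $(j,j+\frac12;1)$ at every $j\in K$ that is not a left end. Call the result a *resolution of $\Lambda$ over $K$*.

A resolution is a *$K$-diagram*: a finite set $\Gamma$ of arcs with distinct left ends and distinct right ends, in which every $j\in K$ is the left end of an arc $\gamma_j$.

A *filling* of a $K$-diagram $\Gamma$ is an injection $f:K\to\Gamma$ such that, for every $j$,

$$f(j)\text{ contains }\gamma_j\qquad\text{and}\qquad r(f(j))\notin K .$$

Thus fillings are the complete matchings of a bipartite graph. With $K_{<j}=\{i\in K:i<j\}$, put

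$$\begin{aligned}
\operatorname{mv}(f)&=\#\{j\in K: f(j)\neq\gamma_j\},\\
\operatorname{st}(f)&=\#\{(j,\beta)\in K\times\Gamma:\ \ell(\beta)<j<r(\beta)<r(f(j)),\ \ \beta\notin f(K_{<j})\},\\
Z_\Gamma(z)&=\sum_{\text{fillings }f}(z-1)^{\operatorname{mv}(f)}z^{\operatorname{st}(f)} .
\end{aligned}$$

Let $d_X(\Lambda)$ be the number of pairs $(j,\gamma)\in X\times\Lambda$ such that $\gamma$ passes over $j$. Let $\operatorname{cr}(\nu)$ be the number of pairs of arcs $(i,k),(j,l)\in\nu$ with $i<j<k<l$. Let $-\nu$ be $\nu$ with its labels negated.

**Theorem A.** *Let $K\subseteq N$, $\lambda_1,\dots,\lambda_p\in\mathcal S_N$ and $\nu\in\mathcal S_K$. Let $\Lambda$ be the multiset union of the $\lambda_i$, and let $\Gamma$ be any resolution of $\Lambda\sqcup(-\nu)$ over $K$. The coefficient of $\chi_K^\nu$ in $\operatorname{Res}^{U_N}_{U_K}(\chi_N^{\lambda_1}\cdots\chi_N^{\lambda_p})$ is*

$$q^{\,d_{N\setminus K}(\Lambda)}\sum_{\text{fillings }f\text{ of }\Gamma}(q-1)^{\operatorname{mv}(f)}\,q^{\operatorname{st}(f)-\operatorname{cr}(\nu)} .$$

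*Every filling satisfies $\operatorname{st}(f)\ge\operatorname{cr}(\nu)$, so every summand is a positive integer.*

The case $p=1$ gives every $c^\lambda_\nu$, and the case $p=2$, $K=N$ gives every $g^\nu_{\lambda\mu}$. Section 4 deduces the coproduct of the Hopf algebra of supercharacters and a quantitative form of the Lewis–Thiem criterion. Theorem 5.1 extends the rule to a class of pattern subgroups containing all the $U_{(m)}$ and all normal pattern subgroups.

**Example.** Take $N=[7]$, $K=\{3,4,5\}$ and $\nu=\{(4,5)\}$. Let $\lambda$ consist of $\alpha=(1,7)$, $\beta=(2,4)$ and $\gamma=(3,6)$. No move applies, and we add a stub $\sigma$ at $5$. The fillings $(f(3),f(4),f(5))$ are $(\gamma,\alpha,\sigma)$ and $(\alpha,\gamma,\sigma)$. In both, $\operatorname{st}$ counts only the pair $(3,\beta)$. Since $d_{N\setminus K}(\lambda)=2$,

$$c^\lambda_\nu=q^2\big((q-1)q+(q-1)^2q\big)=q^4(q-1).$$

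### 1.3. One-sided ideals and complexity

The next theorem concerns the supercharacters of algebra groups, recalled in Section 2.

**Theorem B.** *Let $\mathfrak a$ be a finite-dimensional nilpotent $\mathbb F$-algebra and $\mathfrak b$ a right ideal. Put $G=1+\mathfrak a$ and $H=1+\mathfrak b$. For $\lambda\in\mathfrak a^*$ and $\mu\in\mathfrak b^*$, define subspaces of $\mathfrak b^*$ by*

$$M=\{x\mapsto\lambda(ax)+\mu(xc): a,c\in\mathfrak a\},\qquad M_0=\{x\mapsto\mu(ax)+\mu(xc):a,c\in\mathfrak b\}.$$

*The coefficient of $\chi_H^\mu$ in $\operatorname{Res}^G_H\chi_G^\lambda$ is*

$$\frac{\chi_G^\lambda(1)\,|M_0|}{\chi_H^\mu(1)\,|M|}\quad\text{if }\ \lambda|_{\mathfrak b}-\mu\in M,$$

*and is zero otherwise. In particular, every nonzero coefficient is a power of $q$.*

Left ideals are symmetric. Each $U_{(m)}-1$ is a right ideal of $\mathfrak n_{[n]}$. So Theorem B gives the restriction from $U_{(m)}$ to $U_{(m')}$ in one step for all $m\le m'$; the main theorem of [TV] treats $m'=m+1$.

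For one-sided ideals the coefficients can therefore be found by Gaussian elimination. In the setting of Theorem A, no efficiently computable formula exists unless $\mathrm{FP}=\#\mathrm P$.

**Theorem C.** *Fix any prime power $q$, and take $N=[n]$ with $n$ given in unary. Computing $c^\lambda_\nu$ and computing $g^\nu_{\lambda\mu}$ are both #P-complete under polynomial-time Turing reductions. The first problem is #P-complete already for $\nu=\emptyset$.*

## 2. Arc functions

Throughout, $\mathbb E$ denotes a uniform average, and $\theta:\mathbb F^+\to\mathbb C^\times$ is a fixed nontrivial character.

We use the following facts from [DI]. The superclasses of an algebra group $G=1+\mathfrak a$ are the sets $1+GxG$. Its supercharacters are

$$\chi_G^\lambda(1+x)=\chi_G^\lambda(1)\;\mathbb E_{u,v\in G}\,\theta(\lambda(uxv)),\qquad\lambda\in\mathfrak a^*, \tag{2.1}$$

where $\log_q\chi_G^\lambda(1)$ is the rank of the bilinear form $(x,y)\mapsto\lambda(xy)$. The character $\chi_G^\lambda$ depends only on the two-sided orbit of $\lambda$. The distinct supercharacters form an orthogonal basis of the space of functions constant on superclasses. (The convention of [TV] is the complex conjugate, which changes no multiplicity.)

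For $U_K$, the functionals $x\mapsto\sum_{(a,b;t)\in\lambda}tx_{ab}$ with $\lambda\in\mathcal S_K$ represent the two-sided orbits. The elements $u_\rho=1+\sum_{(j,k;s)\in\rho}se_{jk}$ with $\rho\in\mathcal S_K$ represent the superclasses [An, Ya].

For any arc $\gamma=(a,b;t)$, whose ends need not lie in $K$, define a superclass function of $U_K$ by

$$\psi_K^\gamma(u_\rho)=q^{d_K(\{\gamma\})}\prod_{\delta\in\rho}\phi(\gamma,\delta),\qquad
\phi\big(\gamma,(j,k;s)\big)=\begin{cases}1& j<a\text{ or }k>b,\\ q^{-1}& a<j<k<b,\\ \theta(st)& j=a,\ k=b,\\ 0&\text{otherwise.}\end{cases}\tag{2.2}$$

For a multiset $\Lambda$, put $\psi_K^\Lambda=\prod_{\gamma\in\Lambda}\psi_K^\gamma$. The André–Yan character formula and the orthogonality relation (see [LT, §2.2]) state that

$$\chi_K^\nu=\psi_K^\nu,\qquad\langle\chi_K^\nu,\chi_K^\nu\rangle=q^{\operatorname{cr}(\nu)}\qquad(\nu\in\mathcal S_K).\tag{2.3}$$

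Directly from (2.2),

$$\operatorname{Res}^{U_N}_{U_K}\psi_N^\Lambda=q^{d_{N\setminus K}(\Lambda)}\psi_K^\Lambda,\qquad\overline{\psi_K^\Lambda}=\psi_K^{-\Lambda}.\tag{2.4}$$

The next lemma is a version of Lewis and Thiem's idea of rewriting tensor products as restrictions.

**Lemma 2.1.** *If $\Gamma$ is a resolution of $\Lambda$ over $K$, then $\psi_K^\Gamma=\psi_K^\Lambda$.*

*Proof.* A stub has $\psi_K=1$, and nudging does not change which integers an arc passes over. So it suffices to fix an arc $\delta$ with integer ends and check that each move preserves the product of the two factors $\phi(\cdot,\delta)$ involved.

In (R1), the factor of the shorter arc can change only if that arc contains $\delta$ and shares its left end. In that case the factor of the longer arc is $0$. The move (R2) is symmetric.

For (R3), let $c$ be the label of $\delta$. Both before and after the move, the product equals:

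- $1$, if $(i,k)$ does not contain $\delta$;
- $q^{-2}$, if it contains $\delta$ and they share no end;
- $0$, if it contains $\delta$ and they share exactly one end;
- $\theta(c(s+t))$, if they share both ends. ∎

**Lemma 2.2.** *Let $\gamma=(a,b;t)$. Let $w\in\mathbb F^K$ be uniform subject to $w_j=0$ for $j<a$, and $w_a=t$ if $a\in K$. Independently, let $v\in\mathbb F^K$ be uniform subject to $v_k=0$ for $k>b$, and $v_b=1$ if $b\in K$. Then, for all $x\in\mathfrak n_K$,*

$$\psi_K^\gamma(1+x)=q^{d_K(\{\gamma\})}\,\mathbb E\,\theta(w^{\mathsf T}xv).$$

*Proof.* The distribution of $w^{\mathsf T}$ is invariant under right multiplication by $U_K$, and that of $v$ under left multiplication. So the right side is a superclass function.

For $1+x=u_\rho$ we have $w^{\mathsf T}xv=\sum_{(j,k;s)\in\rho}s\,w_jv_k$. The summands are independent, because the arcs of $\rho$ have distinct left ends and distinct right ends. In each of the four cases of (2.2), $\mathbb E\,\theta(sw_jv_k)=\phi(\gamma,(j,k;s))$. ∎

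## 3. The main computation

The proof below sorts matrices by their echelon pivots, in the spirit of Haglund's interpretation of $q$-rook numbers [Ha].

**Proposition 3.1.** *For every $K$-diagram $\Gamma$, we have $\langle\psi_K^\Gamma,1\rangle=Z_\Gamma(q)$.*

*Proof.* **Step 1: an orthogonality problem.** For the arcs $\beta\in\Gamma$, take independent vectors $w^\beta,v^\beta$ as in Lemma 2.2. Regroup their entries into vectors

$$W_j=(w_j^\beta)_{\beta\in\Gamma},\qquad V_k=(v_k^\beta)_{\beta\in\Gamma}\qquad(j,k\in K)$$

of $\mathbb F^\Gamma$. These $2|K|$ vectors are independent. With $L_j=\{\beta:\ell(\beta)<j\}$, their distributions are as follows.

- $W_j$ is uniform in $t_je_{\gamma_j}+\mathbb F^{L_j}$, where $t_j\neq0$ is the label of $\gamma_j$.
- The $\beta$-coordinate of $V_k$ is $0$ if $r(\beta)<k$ and $1$ if $r(\beta)=k$. The coordinates with $r(\beta)>k$ are independent and uniform.

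Let $S_k$ be the span of the $W_j$ with $j<k$, and let $a_k$ be the number of arcs passing over $k$. We have $\sum_\beta(w^\beta)^{\mathsf T}xv^\beta=\sum_{j<k}x_{jk}\,(W_j\cdot V_k)$. Averaging over $x\in\mathfrak n_K$ therefore gives

$$\langle\psi_K^\Gamma,1\rangle=q^{\sum_ka_k}\,\Pr[\,V_k\perp S_k\text{ for all }k\in K\,].\tag{3.1}$$

**Step 2: the distribution of the pivots.** The *pivot* of a nonzero vector in $\mathbb F^\Gamma$ is the arc in its support with the largest right end. The nonzero vectors of a subspace $S$ have exactly $\dim S$ distinct pivots.

We have $S_j\subseteq\mathbb F^{L_j}$ and $W_j\notin\mathbb F^{L_j}$. So $S_j+\mathbb FW_j$ has exactly one pivot that $S_j$ does not have; call it $F(j)$. This defines a random injection $F:K\to\Gamma$, and the set of pivots of $S_j$ is $F(K_{<j})$.

Condition on all $W_i$ with $i<j$, and put $T_j=L_j\setminus F(K_{<j})$. Then $\mathbb F^{L_j}=S_j\oplus\mathbb F^{T_j}$. Hence

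$$W_j\equiv t_je_{\gamma_j}+Y\pmod{S_j}$$

with $Y$ uniform in $\mathbb F^{T_j}$. The pivot of $t_je_{\gamma_j}+Y$ is not a pivot of $S_j$, so it equals $F(j)$.

The possible values of $F(j)$ are thus $\gamma_j$ and the arcs $\alpha\in T_j$ with $r(\alpha)>r(\gamma_j)$. These are exactly the arcs outside $F(K_{<j})$ that contain $\gamma_j$. Such an arc $\alpha$ occurs with conditional probability

$$(q-1)^{[\alpha\ne\gamma_j]}\,q^{-\#\{\beta\in T_j:\ r(\beta)\ge r(\alpha)\}},$$

where the bracket is $1$ if the condition holds and $0$ otherwise. This depends on the earlier $W_i$ only through the earlier values of $F$.

Consequently $F$ ranges over the injections $f$ such that $f(j)$ contains $\gamma_j$ for all $j$. For such $f$, writing $T_j=L_j\setminus f(K_{<j})$,

$$\Pr[F=f]=(q-1)^{\operatorname{mv}(f)}\prod_{j\in K}q^{-\#\{\beta\in T_j:\ r(\beta)\ge r(f(j))\}}.\tag{3.2}$$

**Step 3: the probability of orthogonality.** Condition on all the $W_j$, and suppose $F=f$. Choose a basis of $S_k$ with distinct pivots, and consider a basis vector with pivot $\beta$.

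- If $r(\beta)<k$, it is always orthogonal to $V_k$.
- If $r(\beta)=k$, it is never orthogonal to $V_k$.
- If $r(\beta)>k$, it imposes one affine equation on the free coordinates of $V_k$. These equations have linearly independent linear parts, since the pivots are distinct.

Since $r(f(j))>j$, the second case occurs for some $k$ exactly when some $r(f(j))$ lies in $K$. Thus the event in (3.1) has conditional probability $0$ unless $f$ is a filling. For a filling it has conditional probability $\prod_kq^{-b_k}$, where

$$b_k=\#\{\beta\in f(K_{<k}):r(\beta)>k\}.$$

**Step 4: collecting exponents.** Since $f(K_{<j})\subseteq L_j$, we have $a_j-b_j=\#\{\beta\in T_j:r(\beta)>j\}$. By (3.1) and (3.2), a filling $f$ contributes

$$(q-1)^{\operatorname{mv}(f)}\prod_{j\in K}q^{\#\{\beta\in T_j:\ j<r(\beta)<r(f(j))\}}=(q-1)^{\operatorname{mv}(f)}q^{\operatorname{st}(f)}.\qquad∎$$

**Proof of Theorem A.** By (2.3) and (2.4), the required coefficient is

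$$q^{d_{N\setminus K}(\Lambda)-\operatorname{cr}(\nu)}\,\big\langle\psi_K^{\Lambda\sqcup(-\nu)},1\big\rangle.$$

Lemma 2.1 and Proposition 3.1 give the formula.

For the inequality, take $(i,k),(j,l)\in\nu$ with $i<j<k<l$. The following two statements hold initially and are preserved by each move:

- some arc has left end $j$ and right end greater than $l-\frac13$;
- some arc has right end $k$ and left end less than $i+\frac13$.

So $\Gamma$ has an arc $\beta$ with $\ell(\beta)<j<k=r(\beta)<r(\gamma_j)\le r(f(j))$. Since $k\in K$, the arc $\beta$ is not in the image of $f$. Hence $\operatorname{st}(f)$ counts $(j,\beta)$. This pair determines $j$ and $k$, and so determines the crossing. ∎

## 4. Two consequences

**Corollary 4.1.** *Let $N=K_1\sqcup\dots\sqcup K_m$, $\lambda\in\mathcal S_N$ and $\nu_i\in\mathcal S_{K_i}$. Let $\Gamma_i$ be a resolution of $\lambda\sqcup(-\nu_i)$ over $K_i$. The coefficient of $\chi^{\nu_1}_{K_1}\times\dots\times\chi^{\nu_m}_{K_m}$ in the restriction of $\chi_N^\lambda$ to $U_{K_1}\times\dots\times U_{K_m}$ is*

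$$\prod_{i=1}^m q^{-\operatorname{cr}(\nu_i)}Z_{\Gamma_i}(q).$$

*Proof.* For $\rho_i\in\mathcal S_{K_i}$ we have $u_{\rho_1}\cdots u_{\rho_m}=u_{\rho_1\cup\dots\cup\rho_m}$. By (2.2), the restriction is therefore $\psi_{K_1}^\lambda\times\dots\times\psi_{K_m}^\lambda$. Expand each factor as in the proof of Theorem A. ∎

The coproduct in the Hopf algebra of superclass functions is the sum of these restrictions over all decompositions $N=K_1\sqcup K_2$. For $q=2$ this Hopf algebra is that of symmetric functions in noncommuting variables [A+]. Corollary 4.1 thus describes its coproduct in the supercharacter basis.

For a $K$-diagram $\Gamma$, let $\Gamma_\bullet$ be the set of arcs with both ends in $K$, and $\Gamma_\circ$ the set of arcs with neither end in $K$. Let $\kappa$ be the number of injections $\Gamma_\bullet\to\Gamma_\circ$ that send each arc to an arc containing it. For $p=1$ and $\nu=\emptyset$, these are the complete matchings of the graph in [LT, Theorem 3.1].

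**Corollary 4.2.** *We have $Z_\Gamma=0$ if and only if $\kappa=0$. Moreover,*

$$Z_\Gamma(z)\equiv\kappa\,(z-1)^{|\Gamma_\bullet|}\pmod{(z-1)^{|\Gamma_\bullet|+1}}.$$

*Proof.* View a filling as an injective partial map $\gamma_j\mapsto f(j)$ on $\Gamma$. The arcs of $\Gamma_\bullet$ lie in its domain but not in its image. Hence $\operatorname{mv}(f)\ge|\Gamma_\bullet|$, with equality exactly when all other $\gamma_j$ are fixed. In that case injectivity forces $f$ to map $\Gamma_\bullet$ into $\Gamma_\circ$. Conversely, each injection counted by $\kappa$ extends by the identity to a filling. This proves the congruence.

Given any filling, iterate it from each arc of $\Gamma_\bullet$ until it leaves the domain. This produces disjoint chains of nested arcs ending in $\Gamma_\circ$, so $\kappa>0$. ∎

## 5. One-sided ideals and pattern subgroups

If $\varphi$ is a superclass function of an algebra group $H=1+\mathfrak b$, then (2.1) and a change of variables give

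$$\langle\varphi,\chi_H^\mu\rangle=\chi_H^\mu(1)\;\mathbb E_{x\in\mathfrak b}\,\varphi(1+x)\,\theta(-\mu(x)).\tag{5.1}$$

**Proof of Theorem B.** Apply (5.1) to $\varphi=\operatorname{Res}^G_H\chi_G^\lambda$, insert (2.1), and average over $x$:

$$\langle\operatorname{Res}^G_H\chi_G^\lambda,\chi_H^\mu\rangle=\chi_G^\lambda(1)\,\chi_H^\mu(1)\Pr_{u,v\in G}\big[\lambda(uxv)=\mu(x)\text{ for all }x\in\mathfrak b\big].$$

Since $\mathfrak b$ is a right ideal, $x\mapsto xv^{-1}$ permutes $\mathfrak b$. So the event is that $\lambda(ux)=\mu(xv^{-1})$ for all $x\in\mathfrak b$. Write $u=1-a$ and $v^{-1}=1+c$, so that $a,c$ are independent and uniform in $\mathfrak a$. The event becomes

$$\lambda(x)-\mu(x)=\lambda(ax)+\mu(xc)\quad\text{for all }x\in\mathfrak b.$$

The right side is linear in $(a,c)$, so it is uniformly distributed on $M$. The probability is therefore $1/|M|$ if $\lambda|_{\mathfrak b}-\mu\in M$, and $0$ otherwise.

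The case $G=H$, $\lambda=\mu$ gives $\langle\chi_H^\mu,\chi_H^\mu\rangle=\chi_H^\mu(1)^2/|M_0|$. Dividing by this proves the theorem. ∎

We now extend Theorem A to the pattern subgroups $H=1+\mathfrak b$ of $U_K$ obtained by deleting an arbitrary initial segment of each row. These include the $U_{(m)}$, all normal pattern subgroups of $U_K$, and the row closed subgroups of [GD]. After multiplying the elements of $N$ by a large integer, we can write

$$\mathfrak b=\{x\in\mathfrak n_K: x_{ij}=0\text{ whenever }j<h(i)\}$$

for an injection $h:K\to\mathbb Z\setminus N$ with $h(i)>i$. This is a right ideal of $\mathfrak n_K$.

Let $\mu\in\mathfrak b^*$, and extend it arbitrarily to $\mathfrak n_K$. Put $\hat K=K\cup h(K)$, and define a functional on $\mathfrak n_{\hat K}$ by

$$\hat\mu(y)=\mu(y_{K\times K})+\sum_{i\in K}y_{i,h(i)}.$$

Let $\hat\nu\in\mathcal S_{\hat K}$ represent its two-sided orbit. It is found by row and column reduction.

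**Theorem 5.1.** *Let $\varphi=\chi_N^{\lambda_1}\cdots\chi_N^{\lambda_p}$, let $\Lambda$ be the multiset union of the $\lambda_i$, and let $\Gamma$ be a resolution of $\Lambda\sqcup(-\hat\nu)$ over $K$. With $M_0$ as in Theorem B, the coefficient of $\chi_H^\mu$ in $\operatorname{Res}_H^{U_N}\varphi$ is*

$$\frac{[U_K:H]\,|M_0|}{\chi_H^\mu(1)}\;q^{\,d_{N\setminus K}(\Lambda)-d_K(\hat\nu)}\,Z_\Gamma(q).$$

*Proof.* Define $\xi$ on $\mathfrak n_K$ to be $\theta\circ\mu$ on $\mathfrak b$ and $0$ elsewhere. Put $\Xi(1+x)=\mathbb E_{u,v\in U_K}\,\xi(uxv)$. Since $\varphi$ is constant on the superclasses of $U_K$, (5.1) gives

$$\langle\varphi,\chi_H^\mu\rangle_H=\chi_H^\mu(1)\,[U_K:H]\,\langle\varphi,\Xi\rangle_{U_K}.\tag{5.2}$$

To identify $\Xi$, take independent uniform $\hat u,\hat v\in U_{\hat K}$. Let $u,v$ be their $K\times K$ blocks, and let $y_i\in\mathbb F^K$ be the $K$-part of column $h(i)$ of $\hat v$. Then $u$, $v$ and the $y_i$ are independent. The matrices $u,v$ are uniform in $U_K$, and $y_i$ is uniform among vectors supported on $\{j\in K:j<h(i)\}$. For $x\in\mathfrak n_K$,

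$$\hat\mu(\hat ux\hat v)=\mu(uxv)+\sum_{i\in K}(uxy_i)_i .$$

Apply $\theta$ and average over the $y_i$. The result is $\theta(\mu(uxv))$ if $ux\in\mathfrak b$, and $0$ otherwise. This equals $\xi(uxv)$, because $\mathfrak b$ is a right ideal. By (2.1), (2.3) and (2.4),

$$\Xi=\operatorname{Res}^{U_{\hat K}}_{U_K}\chi_{\hat K}^{\hat\nu}\big/\chi_{\hat K}^{\hat\nu}(1)=q^{-d_K(\hat\nu)}\psi_K^{\hat\nu}.$$

Substitute this in (5.2), apply (2.4), Lemma 2.1 and Proposition 3.1, and divide by $\langle\chi_H^\mu,\chi_H^\mu\rangle=\chi_H^\mu(1)^2/|M_0|$. ∎

## 6. Complexity

### 6.1. Restriction coefficients are tensor product coefficients

Lewis and Thiem expressed tensor products as restrictions. We need the opposite direction.

**Proposition 6.1.** *Let $N=[n]$, $D=N\setminus K$ and $N'=N\cup(D-n)\cup(D+n)$. Let*

$$\eta=\{(e-n,e;1),\ (e,e+n;1):e\in D\}\in\mathcal S_{N'}.$$

*Then $c^\lambda_\nu=q^{d_D(\nu)}\,g_{\lambda,\eta}^{\eta\cup\nu}$ for all $\lambda\in\mathcal S_N$ and $\nu\in\mathcal S_K$, where $g$ is taken in $U_{N'}$.*

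*Proof.* Let $\Gamma$ be a resolution of $\lambda\sqcup(-\nu)$ over $K$. Resolve $\lambda\sqcup\eta\sqcup(-\eta)\sqcup(-\nu)$ over $N'$ as follows. First make the same moves. Next apply (R3) to each arc of $\eta$ and its negative. Then use (R1) and (R2) to nudge all ends of the other arcs that lie in $D$. These last nudges affect neither the fillings of $\Gamma$ nor their statistics.

The resulting diagram $\Gamma'$ consists of the *old* arcs of $\Gamma$ and, for each $e\in D$, five *new* arcs:

$$\gamma_{e-n}=(e-n,e^-),\quad\gamma_e=(e,(e+n)^-),\quad\text{the stub }\gamma_{e+n},\quad\alpha_e=((e-n)^+,e),\quad\alpha'_e=(e^+,e+n).$$

A filling $f'$ of $\Gamma'$ never uses $\alpha_e$ or $\alpha'_e$, whose right ends lie in $N'$. Among the remaining arcs, $\gamma_{e-n}$ and $\gamma_e$ are maximal under containment, and the stub $\gamma_{e+n}$ is properly contained only in arcs $\gamma_{e'}$ with $e'\in D$. Hence $f'(j)=\gamma_j$ for all $j\notin K$. So $f'\mapsto f=f'|_K$ is a bijection onto the fillings of $\Gamma$, and it preserves $\operatorname{mv}$.

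The pairs $(j,\beta)$ counted by $\operatorname{st}(f')$ are of four kinds.

1. $j\in K$ and $\beta$ is old. There are $\operatorname{st}(f)$ of these.
2. $j\in K$ and $\beta$ is new. These are the pairs $(j,\alpha_e)$ with $j<e<r(f(j))$.
3. $j\notin K$ and $\beta$ is old. These are the pairs $(e,\beta)$ such that $e\in D$, $\beta$ passes over $e$, and $\beta\notin f(K_{<e})$.
4. $j\notin K$ and $\beta$ is new. These are $(e-n,\alpha_{e'})$, $(e',\alpha_e)$ and $(e,\alpha'_{e'})$ for $e'<e$ in $D$.

For fixed $e$, the pairs of kind 2 correspond to the arcs of $f(K_{<e})$ that pass over $e$. So kinds 2 and 3 together count each old arc passing over $e$ exactly once, for a total of $d_D(\lambda)+d_D(\nu)$. Kind 4 contributes $3\binom{|D|}2=\operatorname{cr}(\eta)$. Thus

$$Z_{\Gamma'}(q)=q^{\operatorname{cr}(\eta)+d_D(\lambda)+d_D(\nu)}Z_\Gamma(q).$$

Finally, $\operatorname{cr}(\eta\cup\nu)=\operatorname{cr}(\eta)+\operatorname{cr}(\nu)+2d_D(\nu)$. Apply Theorem A to both coefficients. ∎

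### 6.2. Weighted sums over permutations

For an $m\times m$ integer matrix $B=(b_{ij})$ and a permutation $\pi$ of $[m]$, put

$$h_B(\pi)=\sum_{i=1}^m\ \sum_{i'\le i,\ j\le\pi(i)}b_{i'j}.$$

Let $\operatorname{inv}(\pi)$ be the number of inversions of $\pi$.

**Lemma 6.2.** *If $B$ has nonnegative entries, one can construct $\lambda\in\mathcal S_{[n]}$ and $K\subseteq[n]$, with $n=4m+2\sum b_{ij}$, such that*

$$c^\lambda_\emptyset=(q-1)^m\,q^{\,d_{[n]\setminus K}(\lambda)+\binom m2}\sum_\pi q^{\operatorname{inv}(\pi)+h_B(\pi)}.$$

*Proof.* Let $\lambda$ consist of arcs $\omega_1,\dots,\omega_m$, arcs $\sigma_1,\dots,\sigma_m$, and $b_{ij}$ arcs *of type* $(i,j)$ for each $i,j$. All labels are $1$. Place their ends at $1,\dots,n$ in this order:

1. the left ends of the $\omega_j$;
2. for $i=1,\dots,m$: the left ends of all arcs of types $(i,\cdot)$, then the left end of $\sigma_i$;
3. the right ends of the $\sigma_i$;
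4. for $j=1,\dots,m$: the right ends of all arcs of types $(\cdot,j)$, then the right end of $\omega_j$.

Let $K$ consist of both ends of each $\sigma_i$ and the right ends of the typed arcs. The resolution only adds stubs.

The arcs that contain $\sigma_i$ and have right end outside $K$ are exactly the $\omega_j$. So a filling sends $\ell(\sigma_i)$ to $\omega_{\pi(i)}$ for some permutation $\pi$. This uses every $\omega_j$, so every stub is fixed. Fillings thus correspond bijectively to permutations, and each has $\operatorname{mv}=m$.

The points of $K$ that carry stubs contribute nothing to $\operatorname{st}$. At the point $\ell(\sigma_i)$, the arcs counted are:

- the $\sigma_{i'}$ with $i'<i$;
- the arcs of types $(i',j)$ with $i'\le i$ and $j\le\pi(i)$;
- the $\omega_{\pi(i')}$ with $i'>i$ and $\pi(i')<\pi(i)$.

Summing over $i$ gives $\operatorname{st}=\binom m2+h_B(\pi)+\operatorname{inv}(\pi)$. Apply Theorem A. ∎

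Write $\operatorname{per}_z(A)=\sum_\pi z^{\operatorname{inv}(\pi)}\prod_ia_{i\pi(i)}$. Valiant [Va] proved that computing $\operatorname{per}_1$ of a $0/1$ matrix is #P-complete. The case $|z|=1$ is studied in [HK]. We need integers $z\ge2$, and include a proof by polynomial interpolation.

**Lemma 6.3.** *For every fixed integer $q\ge2$, computing $\operatorname{per}_q$ of a $0/1$ matrix is #P-hard.*

*Proof.* Let $A$ be an $m\times m$ matrix with entries $0,1$, and let $E$ be the set of positions of its ones. Fix $k\ge1$, and form a totally ordered set from consecutive blocks

$$E_0<E_1<\dots<E_{2k}<E_{2k+1}.$$

Here $E_0$ is the ordered set of rows of $A$, and $E_{2k+1}$ is the ordered set of columns. For $1\le s\le2k$, the block $E_s$ is a copy of $E$. It is ordered lexicographically by (row, column) if $s$ is odd, and by (column, row) if $s$ is even. For $\epsilon\in E$, let $\epsilon_0$ be its row, $\epsilon_{2k+1}$ its column, and $\epsilon_s$ its copy in $E_s$.

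Define a $0/1$ matrix $A_k$ with rows $E_0\cup\dots\cup E_{2k}$ and columns $E_1\cup\dots\cup E_{2k+1}$. Its ones are the *forward* entries $(\epsilon_s,\epsilon_{s+1})$ for $0\le s\le2k$, and the *diagonal* entries $(\epsilon_s,\epsilon_s)$ for $1\le s\le 2k$.

The bipartite graph of $A_k$ is that of $A$ with each edge replaced by a path of odd length. So its perfect matchings correspond bijectively to the perfect matchings $\pi$ of $A$: take the forward entries for $\epsilon\in\pi$ and the diagonal entries for $\epsilon\notin\pi$. We count the inversions among the chosen entries.

- Two diagonal entries are never inverted.
- Two forward entries can be inverted only if they have the same $s$. There are no such inversions for $s=0$ or $s=2k$, and there are $\operatorname{inv}(\pi)$ for each other $s$.
- A diagonal entry $(\delta_s,\delta_s)$ is inverted with $(\epsilon_t,\epsilon_{t+1})$ exactly when $\epsilon_t<\delta_s<\epsilon_{t+1}$. For each $\epsilon\in\pi$ this holds for exactly one $t$.

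Hence

$$\operatorname{per}_q(A_k)=q^{2km(|E|-m)}\operatorname{per}_{q^{2k-1}}(A).$$

The polynomial $\operatorname{per}_z(A)$ has degree at most $\binom m2$. The values for $k=1,\dots,\binom m2+1$ determine it, and hence determine $\operatorname{per}_1(A)$, in polynomial time. ∎

### 6.3. Proof of Theorem C

A resolution can be computed in polynomial time. One can also test whether a map is a filling, and compute its term in Theorem A, in polynomial time. Each term, including the prefactor, is a positive integer. So the coefficient counts pairs $(f,y)$, where $f$ is a filling and $y$ is a positive integer at most the term of $f$. Both problems are therefore in #P.

For hardness, let $A$ be an $m\times m$ matrix with entries $0,1$. Define a matrix $C$ by

$$C_{ij}=a_{ij}-a_{i-1,j}-a_{i,j-1}+a_{i-1,j-1},$$

where entries with an index $0$ vanish. By telescoping, $h_C(\pi)=\sum_ia_{i\pi(i)}$. Write $C=C^+-C^-$, where $C^\pm$ have entries in $\{0,1,2\}$, and put

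$$P(y,z)=\sum_\pi q^{\operatorname{inv}(\pi)}\,y^{h_{C^+}(\pi)}z^{h_{C^-}(\pi)}.$$

This polynomial has degree at most $2m^3$ in each variable.

For $0\le s,t\le2m^3$, apply Lemma 6.2 to $B=sC^++tC^-$. Since $h_B$ is linear in $B$, this gives $P(q^s,q^t)$ from one coefficient $c^\lambda_\emptyset$ with $n=O(m^5)$. Interpolation recovers $P$ in polynomial time. Now

$$P(y,y^{-1})=\sum_\pi q^{\operatorname{inv}(\pi)}\,y^{\sum_ia_{i\pi(i)}},$$

and its coefficient of $y^m$ is $\operatorname{per}_q(A)$. By Lemma 6.3, computing $c^\lambda_\emptyset$ is #P-hard. By Proposition 6.1, after relabelling $N'$ in order, so is computing $g^\nu_{\lambda\mu}$. ∎
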